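\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bet}[1]{\langle #1\rangle}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1}: #2\par\smallskip}

\begin{document}

\title{The cop number is EXPTIME-hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that approximating the cop number of an $n$-vertex graph within a factor of $n^{1/2-\eps}$ is EXPTIME-hard, even for graphs of maximum degree 3 and logarithmic diameter. For such graphs the exponent $1/2$ is best possible. We also prove, with no complexity assumption, that computing the cop number takes time $2^{\Omega(\sqrt n\log n)}$, and that deciding whether $k$ cops suffice takes time $n^{k-o(1)}$ for each fixed $k\ge2$.
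\end{abstract}

\maketitle

\section{Introduction}

In the game of {\em Cops and Robbers}, a team of $k$ cops pursues a robber through a graph $G$. The cops are placed on vertices first, several to a vertex if they wish, and then the robber is placed. The two sides then alternate, beginning with the cops. On its turn, a side moves each of its pieces along an edge or leaves it in place. Nothing is hidden from either side. The cops win if one of them {\em captures} the robber by sharing his vertex, and the robber wins if this never happens.

The {\em cop number} $c(G)$ is the least $k$ for which the cops have a winning strategy. The game goes back to Quilliot~\cite{Qui78} and to Nowakowski and Winkler~\cite{NW83}, and the cop number to Aigner and Fromme~\cite{AF84}. Meyniel conjectured that $c(G)=O(\sqrt n)$ for every connected $n$-vertex graph (see~\cite{Fra87}). Erde~\cite{Erd26} recently proved that $c(G)=O(n^{3/4}\log n)$, a bound that he reports was essentially also found by Geneson, and that
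\begin{equation}\label{eq:erde}
c(G)=O\bigl(\operatorname{diam}(G)\sqrt n\log^2n\bigr).
\end{equation}

Our subject is the complexity of computing $c(G)$, exactly or approximately. The basic decision problem is
$$\mbox{\textsc{C\&R}: Given a graph $G$ and an integer $k$, decide whether $c(G)\le k$.}$$
Goldstein and Reingold~\cite{GR95} conjectured that \textsc{C\&R} is EXPTIME-complete. Fomin, Golovach, Kratochv\'il, Nisse, and Suchan~\cite{FGKNS10} proved NP-hardness, Mamino~\cite{Mam13} proved PSPACE-hardness, and Kinnersley~\cite{Kin15} proved the conjecture. Petr, Portier, and Versteegen~\cite{PPV22} solve the problem in time $O(kn^{k+1}(\bar d+k))$, where $\bar d$ is the average degree. Brandt, Pettie, and Uitto~\cite{BPU18} gave lower bounds of $2^{\Omega(\sqrt n)}$ under the Exponential Time Hypothesis, and of $n^{k-o(1)}$ for fixed $k$ under the Strong Exponential Time Hypothesis.

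Much less is known about approximation. An algorithm {\em approximates the cop number within a factor of} $f(n)$ if it returns a number between $c(G)$ and $f(n)c(G)$. The best hardness result that we know of is NP-hardness for a factor of order $\log n$~\cite{FGKNS10}. Our main result strengthens both this and Kinnersley's theorem.

\begin{theorem}\label{thm:main}
For every $\eps>0$, it is EXPTIME-hard to distinguish $n$-vertex graphs with $c(G)\le n^{\eps}$ from those with $c(G)\ge n^{1/2-\eps}$. This holds even for graphs of maximum degree $3$ and diameter $O_\eps(\log n)$.
\end{theorem}

In particular, \textsc{C\&R} is EXPTIME-complete on subcubic graphs. Without the degree restriction, we can come closer to $\sqrt n$.

\begin{theorem}\label{thm:polylog}
There is a constant $C$ such that no polynomial-time algorithm approximates the cop number within a factor of $\sqrt n/(\log n)^C$, even on graphs of diameter at most $4$.
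\end{theorem}

We also remove the hypotheses from both bounds of~\cite{BPU18}, and improve the first by a logarithmic factor in the exponent.

\begin{theorem}\label{thm:time}
\begin{enumerate}
\item[(a)] There is a $\delta>0$ such that no algorithm computes the cop number in time $O(2^{\delta\sqrt n\log n})$, even on graphs of diameter at most $6$.
\item[(b)] For fixed $k\ge2$ and $\eps>0$, no algorithm decides whether $c(G)\le k$ in time $O(n^{k-\eps})$, even on graphs with $O_k(n)$ edges.
\end{enumerate}
\end{theorem}

These bounds are close to the truth. On graphs of polylogarithmic diameter, simply returning the bound~\eqref{eq:erde} approximates the cop number within $\sqrt n(\log n)^{O(1)}$, and trying $k=1,2,\dots$ computes it in time $2^{\sqrt n(\log n)^{O(1)}}$. On such graphs, the exponent $1/2$ is therefore optimal in Theorems~\ref{thm:main}, \ref{thm:polylog}, and~\ref{thm:time}(a). For arbitrary connected graphs we do not prove matching upper bounds. They would follow from Meyniel's conjecture, which would make the time complexity exactly $2^{\Theta(\sqrt n\log n)}$. In Theorem~\ref{thm:time}(b), a factor of about $n$ separates our bound from the $O(n^{k+1})$ of~\cite{PPV22}.

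The reductions of~\cite{Mam13,Kin15} depend on every cop being needed at her post, so they give no control over a larger team. We work instead with a game in which tokens move through an automaton. Such games were studied by Bertrand, Dewaskar, Genest, Gimbert, and Godbole~\cite{BDGGG19} and by Hazard, Idir, and Kuperberg~\cite{HIK26}. From their hardness proofs we take the idea of repeating a computation and eliminating one token each time. From Mamino we take the use of a graph with few short cycles to shield the robber from unwanted cops. Our robber keeps count of nearby cops in the manner of Bollob\'as, Kun, and Leader~\cite{BKL13}. Hosseini, Mohar, and Gonzalez Hermosillo de la Maza~\cite{HMG21} constructed subcubic graphs with cop number $n^{1/2-o(1)}$; their degree reduction bounds the cop number only from below, whereas we need both directions. Unconditional time bounds derived from games go back to Adachi, Iwata, and Kasai~\cite{AIK84}.

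Section~\ref{sec:prelim} introduces the token game and proves Theorem~\ref{thm:polylog}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:time} proves Theorem~\ref{thm:time}. In each of the last two sections we first describe a construction and then verify it.

Algorithms are deterministic and run on a word RAM. The word length is at most a constant times the logarithm of the time bound, and the instructions form a fixed finite set of polynomial-time word operations. Graphs are given by adjacency lists. A cop {\em defends} the vertices of her closed neighbourhood. In a connected graph the cops can walk to any position before starting their strategy, so when we argue for the robber we may prescribe where they start.

\section{Preliminaries}\label{sec:prelim}

An {\em alternating program} is a game between Players A and B that uses a memory of finitely many bits. It has finitely many {\em nodes}, one of which is designated as the first.
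\begin{itemize}
\item At a {\em choice node}, which belongs to A or to B, the owner selects one of two successors.
\item At a {\em test node}, the value of a specified bit selects one of two successors.
\item At a {\em write node}, a specified bit receives a specified value, and play passes to the unique successor.
\item At an {\em accepting} or {\em rejecting node}, play stops.
\end{itemize}
Player A wins exactly when an accepting node is reached, and the program {\em accepts} if she has a winning strategy. Our programs begin by writing to every bit that they use, so the initial memory is irrelevant.

\begin{lemma}\label{lem:cks}
There is an EXPTIME-complete language $\mathcal L$ with the following properties. For some $\delta_0>0$, it cannot be decided in time $O(2^{\delta_0N})$ on words of length $N$. From a word of length $N$ one can construct, in polynomial time, a program with $O(N)$ nodes and $O(N)$ bits that accepts if and only if the word is in $\mathcal L$.
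\end{lemma}
\begin{proof}
By padding and the time hierarchy theorem, $\mathrm{DTIME}(2^{O(N)})$ contains an EXPTIME-complete language that requires time $2^{\Omega(N)}$ on Turing machines, and hence on RAMs. Chandra, Kozen, and Stockmeyer~\cite{CKS81} proved that $\mathrm{DTIME}(2^{O(N)})$ is the class of languages accepted by alternating Turing machines in linear space. Store the tape of such a machine in the memory, and its state and head position in the node.
\end{proof}

An {\em automaton} has a set $Q$ of states, an alphabet $\Sigma$, and a set of transitions $q\xrightarrow{a}q'$ with $a\in\Sigma$. It has two special states $\iota$ and $\alpha$, and we require that $q\xrightarrow{a}\iota$ for all $q$ and $a$. In the {\em $K$-token game}, $K$ tokens start on $\iota$. In each round the robber names a letter, and the cops then move every token along a transition with that letter. The cops win if a token ever reaches $\alpha$.

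\begin{lemma}\label{lem:token}
Given a program $\Pi$ with $m$ nodes and an integer $K\ge2$, one can construct an automaton in time polynomial in $m+\log K$ such that
\begin{enumerate}
\item[(a)] if $\Pi$ accepts, then the cops win the $|Q|$-token game;
\item[(b)] otherwise, the robber wins the $K$-token game.
\end{enumerate}
\end{lemma}
\begin{proof}
First give $\Pi$ a clock: a binary counter that starts at zero, is incremented before each step, and causes rejection when it overflows. We let it count beyond the number of configurations of $\Pi$, so the winner is unchanged. Now every play stops, whatever node and memory it starts from.

Next we form a program $\Pi^*$ that never stops. It has a second counter of $\lceil\log_2K\rceil$ bits and two new nodes, {\em bell} and {\em begin}. From the bell it sets this counter to zero and goes to begin, which leads to the first node of $\Pi$. From an accepting or rejecting node of $\Pi$ it increments the counter and returns to begin, or to the bell on overflow. Every run of $\Pi^*$, from any node and any memory, passes the bell infinitely often. Between consecutive bells there are at least $K$ plays of $\Pi$, all of them complete.

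The letters are the pairs $(p,b)$, where $p$ is a node of $\Pi^*$ and $b\in\{0,1\}$ indicates the successor taken. At a test node, $b$ is thus the value read; at a node with one successor it is ignored. A sequence of letters is {\em honest} if it describes a run of $\Pi^*$ from some node and memory. Equivalently, the node of each letter is the successor indicated by the preceding letter, and each test returns the value last read from or written to its bit, if there is one.

Besides $\iota$ and $\alpha$, there is a state $[p]$ for each node $p$, a state $[j,b]$ for each bit $j$ and value $b$, and three {\em betting states} $\bet0,\bet1,\bet*$. In addition to the moves to $\iota$, we allow the following.
\begin{enumerate}
\item On a letter indicating the successor $p'$, a token on $\iota$ may move to $[p']$. A token on $[p]$ may move to $[p']$ if the node of the letter is $p$, and to $\alpha$ if it is not.
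\item On a letter that reads or writes the value $b$ in bit $j$, a token on $\iota$, $[j,0]$, or $[j,1]$ may move to $[j,b]$. If the letter reads $b$, then a token on $[j,1-b]$ may also move to $\alpha$. On letters not involving bit $j$, tokens on $[j,0]$ and $[j,1]$ may stay.
\item At the bell, a token on $\iota$ may move to $\bet*$, and a token on a betting state may move to $\alpha$. At begin, a token on a betting state may move to $\bet0$ or $\bet1$.
\item At any node other than bell and begin, a token on $\bet*$ may stay. A token on $\bet b$ with $b\in\{0,1\}$ may move to $\bet0$ or $\bet1$, with two exceptions. On a letter $(p,1-b)$, where $p$ is a choice node of A, it may instead move to $\bet*$. At a rejecting node it can move only to $\iota$.
\end{enumerate}

Suppose that $\Pi$ accepts. The cops use one token to track the node and one to track each bit. If the robber is ever dishonest, one of these reaches $\alpha$. Otherwise the bell eventually rings, and one further token moves to $\bet*$. In each play of $\Pi$, this token predicts A's choices according to her winning strategy: it occupies $\bet b$ when she should next choose $b$. If the robber departs from a prediction, the token waits on $\bet*$ for the next play. If he does not, the play ends at an accepting node. The token therefore survives until the next bell, and then moves to $\alpha$. This proves (a).

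Suppose that $\Pi$ does not accept. The robber plays honestly, starting at the bell, so tokens on the states $[p]$ and $[j,b]$ never reach $\alpha$. After each begin, he selects a token on a betting state, if there is one. He takes its bets as A's choices for as long as it keeps betting, and he makes B's choices by a winning strategy. The play ends at a rejecting node, so the selected token returns to $\iota$ by the end of it. Tokens enter the betting states only at the bell. Hence none is left there after $K$ plays, and none reaches $\alpha$ at the next bell.
\end{proof}

To pass from automata to graphs, we add a state $\bot$ for the robber and write $Q^+=Q\cup\{\bot\}$. For every letter we add the transitions $\bot\to\bot$, $\bot\to\iota$, and $\alpha\to q$ for all $q\in Q^+$. Note that only $\bot$ and $\alpha$ have transitions to $\bot$.

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
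Given a word of length $N$, let $K=2^{\lceil\sqrt N\rceil}$ and apply Lemmas~\ref{lem:cks} and~\ref{lem:token}. Choose a prime $\lambda$ with $(4K+1)|\Sigma|<\lambda=O(K|\Sigma|)$. Label the nonzero elements of $\F_\lambda$ with letters, using each letter more than $4K$ times. Let $H$ be the digraph on $\F_\lambda^2$ with an arc from $x$ to $x+(t,t^2)$ for each $t\ne0$, carrying the label of $t$. No two vertices are joined by more than one arc. If $y\ne x$, then at most four out-neighbours of $x$ are equal or adjacent to $y$. Indeed, the equations
$$(t,t^2)=y-x,\qquad (t,t^2)-(t',t'^2)=y-x,\qquad (t,t^2)+(t',t'^2)=y-x$$
are satisfied by at most one, one, and two values of $t$, respectively.

The graph $G$ has vertex set $V(H)\times Q^+$, together with a {\em hub} adjacent to every $(x,\iota)$. Each {\em fibre} $\{x\}\times Q^+$ is a clique. We join $(x,q)$ to $(x',q')$ whenever $xx'$ is an arc labelled $a$ and $q\xrightarrow{a}q'$. The diameter is at most 4.

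Suppose that the word is in $\mathcal L$. Place $|Q|+1$ cops on the hub. The robber starts in the fibre of some $x$, and all the cops move to $(x,\iota)$. A cop there defends the hub, the fibre of $x$, and the fibres of all in-neighbours of $x$. The robber must therefore move to the fibre of an out-neighbour $x'$, and in doing so he names a letter. One cop moves to $(x',\iota)$, and the others enter the fibre of $x'$ according to the winning token strategy. This repeats until some cop reaches the state $\alpha$. She defends the fibres of all out-neighbours, so the robber is captured. Thus $c(G)\le|Q|+1$.

Suppose that the word is not in $\mathcal L$, and let $K$ cops start on the hub. The robber uses only the state $\bot$. When he is at $(x,\bot)$ and it is his turn, he regards a cop on $(x,q)$ as a token on $q$, and every other cop as a token on $\iota$. Let $a$ be the letter prescribed by his winning token strategy. He moves along an arc $xx'$ labelled $a$ such that $x'$ is neither equal nor adjacent to any $y\ne x$ whose fibre contains a cop; at most $4K$ arcs are excluded. A cop can then enter the fibre of $x'$ only from the hub, arriving in the state $\iota$, or from the fibre of $x$ by a transition with the letter $a$. No token is on $\alpha$, so the robber is not captured, and the tokens make a legal move. Thus $c(G)>K$.

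We have $K^2\le n\le K^2N^{O(1)}$ and $N\le(\log_2n)^2$, so $K/(|Q|+1)\ge\sqrt n/(\log n)^C$ for some constant $C$. A polynomial-time approximation within this factor would decide $\mathcal L$ in time $2^{O(\sqrt N)}$, contrary to Lemma~\ref{lem:cks}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

In the preceding proof, the robber sheds all unwanted cops in one move, which requires large degree. We now let him look $r$ steps ahead in a much sparser digraph, and we replace vertices of large degree by binary trees. We must also delay cops who come from the hub, so that he sees them coming.

\subsection{Construction}\label{sec:construction}

Walks in a digraph may traverse arcs in either direction. A walk is {\em non-backtracking} if it never traverses the same arc or edge twice in succession.

\begin{lemma}\label{lem:digraph}
For every $\ell\ge1$ there is an $M$ such that, for all large $D$, one can construct in time $D^{O_\ell(1)}$ a loopless directed multigraph $H$ with $D^{\ell+1}$ vertices, all of out-degree $D$, in which any two vertices (possibly equal) are joined by at most $M$ non-backtracking walks of length at most $\ell$.
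\end{lemma}
\begin{proof}
Let $\nu=D^{\ell+1}$ and $\mu=2\ell+3$. Give each vertex $D$ outgoing arcs, with heads chosen independently and uniformly from the other vertices. Call a set of $f$ arcs {\em dense} if $f\le\mu\ell$ and the arcs span at most $f-\mu+2$ vertices. The expected number of dense sets with $f$ arcs and $v$ vertices is at most
$$\nu^v(v^2D)^f(\nu-1)^{-f}=O(\nu^{2-\mu}D^{\mu\ell})=O(1/D).$$
There are boundedly many pairs $(f,v)$ and polynomially many potential dense sets. The method of conditional expectations therefore finds, in polynomial time, a choice of heads with no dense set.

Let $M=(\mu\ell+1)^\ell$, which bounds the number of walks of length at most $\ell$ from a given vertex within any set of at most $\mu\ell$ arcs. If more than $M$ of the walks in question join $x$ to $y$, we can select $\mu$ of them in turn so that each uses a new arc. Start from the vertex set $\{x,y\}$ and add these walks one by one. Each walk adds more arcs than vertices, because every new vertex meets at least two new arcs, and some new arc meets an old vertex. Their union is dense, a contradiction.
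\end{proof}

Fix $r\ge1$, and let $M$ be given by Lemma~\ref{lem:digraph} for $\ell=2r+2$. Our input is an automaton and a large integer $\beta$. Let $d=2Mr\beta$, and let $H$ be the digraph of the lemma with $D=d|\Sigma|$. Label the arcs leaving each vertex with letters, using each letter $d$ times.

Let $R=2r+4$. To the states of $Q^+$ we add $z_0,\dots,z_{R-1}$, and we write $z_R=\iota$. For every letter, we add the transitions $z_i\to z_j$ with $|i-j|\le1$. We call all these states {\em lanes}, and let $w$ be their number. Every lane has an incoming and an outgoing transition for every letter. Let $h$ be least such that $2^h$ is at least $w$ and at least the number of arcs of $H$. Give the arcs $e$ distinct $h$-bit codes $\bar e$, and give the lanes $q$ distinct $h$-bit codes $\bar q$. Let $L=(2r+4)(2h+2)$.

The graph $G$ has a {\em centre} $(x,q)$ for each $x\in V(H)$ and each lane $q$. For each arc $e=xx'$, with label $a$, and each transition $q\xrightarrow{a}q'$, we add a path of length $L$ from $(x,q)$ to $(x',q')$. We call it a {\em track over $e$}, and assign it the word $0\,\bar e\,\bar q'$ at its first end and the word $1\,\bar e\,\bar q$ at its last end. Whenever two tracks have a common end at which their words agree in the first $i$ bits, we merge the $i$ edges of the two tracks nearest to that end.

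Each centre $(x,q)$ is now the root of a binary tree of depth $2h+1$. The part of this tree of depth at most $h+1$ is the {\em room} of $x$ in lane $q$. The rooms of $x$ in the different lanes are copies of one another, with one leaf for each arc at $x$. Finally we add the {\em hub}, a binary tree of depth $h$ with one leaf for each $x\in V(H)$, and join that leaf to $(x,z_0)$. The graph $G$ has maximum degree 3, diameter $O_r(L)$, and $O(D^{2r+4}w^2L)$ vertices.

Let $G_0$ be the union of the tracks for the transition $z_0\to z_0$, and let $Z$ consist of $G_0$, the hub, and the edges joining them. The graph $G_0$ consists of one room for each vertex of $H$, and one path of length $(2r+3)(2h+2)$ for each arc. We call these paths {\em corridors}. Map each track over $e$ onto the track over $e$ in $G_0$, and map the hub to itself. This defines a homomorphism from $G$ to $Z$ that fixes $Z$. The image of a player's position is that player's {\em shadow}. Each vertex of $Z$ has at most $w^2$ preimages.

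\subsection{Reduction}\label{sec:reduction}

\begin{lemma}\label{lem:cops}
If the cops win the $|Q|$-token game, then $c(G)\le5w^2$.
\end{lemma}
\begin{proof}
We use five squads of $w^2$ cops.

\claim{1}{Three cops can capture a robber on $Z$.}

Deleting the middle vertex of every corridor leaves a tree. One cop chases the robber in this tree while two wait at the root of the hub. The robber must eventually visit the middle of some corridor. The waiting cops then reach its two ends in $2h+2$ moves, before he can, and close in on him.

\medskip
Three squads, each moving as a unit, use Claim 1 to catch the robber's shadow. The successful squad becomes his {\em escort}: after each cop turn, its members all have the same shadow as he does. One of them always stays in $Z$, so he cannot enter the hub without being captured.

Inside a room, a member of the escort copies the moves of the shadow in her own lane. When the shadow enters the corridor of an arc $e$, she selects a track over $e$ with an end in her current room and follows the shadow along it, in either direction. If the shadow turns back, she returns to the same lane. If it reaches the room at the other end, which we call a {\em crossing}, she arrives in the lane at the other end of her track. A crossing is {\em forward} or {\em backward} according to the direction of $e$.

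\claim{2}{The two unused squads can force the robber to make infinitely many crossings or be captured.}

If there are no further crossings, the shadow eventually stays in an induced subtree of $G_0$, consisting of one room and the interiors of its corridors, or of the interior of a single corridor. One squad occupies all preimages of a vertex $y$ of this tree, confining the shadow to one branch at $y$. The other squad occupies all preimages of the neighbour of $y$ in that branch. Alternating in this way, they capture the robber.

\medskip
During the first $R$ crossings, in whichever direction, the escort leaves one cop in each of the lanes $z_0,\dots,z_{R-1}$ and brings the rest to $\iota$. The former stay in their lanes, so from then on the robber can enter rooms only in lanes of $Q^+$. From the rest we form $|Q|+1$ groups of $w$ cops, which is possible because $w=|Q|+1+R$.

One group stays in lane $\iota$. Every lane of $Q^+$ has a transition to $\iota$. Hence, whenever the shadow enters a corridor backward, this group can spread over tracks leading to all lanes of $Q^+$, and it captures the robber if he completes the crossing. So all further crossings are forward, and each names a letter.

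The other $|Q|$ groups act as tokens. When the shadow enters a corridor forward, its letter is known, and they select the tracks prescribed by the winning token strategy. Eventually some group reaches lane $\alpha$. On the next crossing it spreads to all lanes of $Q^+$ and captures the robber.
\end{proof}

\begin{lemma}\label{lem:robber}
If the robber wins the $(\beta^r-1)$-token game, then $c(G)\ge\beta^r$.
\end{lemma}
\begin{proof}
Fix a strategy for $\beta^r-1$ cops, who start at the root of the hub. We construct an infinite play against it. The robber proceeds in {\em steps}. In a step he starts at a centre $(x,\bot)$, selects an arc $e=xx'$, and runs along the track over $e$ for $\bot\to\bot$. A step consists of his $L$ moves and the cops' $L$ replies.

The binary trees at the centres are linked by the unmerged parts of the tracks, each of length $L-4h-2\ge L/2$. A path from the hub to a lane of $Q^+$ must pass through the lanes $z_0,\dots,z_R$. Hence the robber's tracks, and all centres in lanes of $Q^+$, are at distance at least $RL/2=(r+2)L$ from the hub.

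Consider the start of a step, with the robber at $(x,\bot)$. Let $\mathcal T$ be the universal cover of $G_0$, rooted at his shadow. That is, $\mathcal T$ is the tree of non-backtracking walks in $G_0$ that start at his shadow, and each such walk is a {\em lift} of its last vertex. A lift is {\em forward} if it is nonempty and begins with the edge shared by all tracks that leave the root.

\claim{1}{Each vertex $y$ of $G_0$ has at most $2M$ lifts of depth at most $(2r+2)L$.}

Since $(2r+2)L<(2r+3)^2(2h+2)$, such a walk traverses at most $2r+2$ entire corridors. These form a non-backtracking walk in $H$ from $x$. It ends at the vertex whose room contains $y$, or at one of the two ends of the arc whose corridor contains $y$. Rooms are trees, so this walk determines the lift. The claim now follows from Lemma~\ref{lem:digraph}.

\medskip
For $1\le j\le r$, call a cop {\em $j$-close} if her distance from the hub exceeds $(r+1-j)L$ and her shadow has a forward lift of depth at most $2jL$. Every cop counts as $(r+1)$-close. Regard a cop on $(x,q)$ with $q\in Q$ as a token on $q$, and every other cop as a token on $\iota$. We maintain two invariants at the start of each step.
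\begin{enumerate}
\item[(i)] For $1\le j\le r+1$, fewer than $\beta^{j-1}$ cops are $j$-close. In particular, none is 1-close.
\item[(ii)] The robber has not been captured, and the position of the tokens is winning for him.
\end{enumerate}
Both hold after the cops' first move, if he starts at any centre in lane $\bot$. Now let $a$ be the letter prescribed by his token strategy. Since the cops' strategy is fixed, each of the $d$ arcs $e=xx'$ labelled $a$ determines a step. For such an arc, let $P_0,\dots,P_L$ be the lift of the path of his shadow, with $P_0$ the root of $\mathcal T$.

\claim{2}{Whichever of these arcs he selects, invariant (ii) is preserved.}

Let $1\le i\le L$. Consider a cop who, after the robber's $i$th move or after her reply, has the same shadow as he does and is at distance at least $(r+2)L$ from the hub. This covers any cop who captures him, and any cop who ends the step on $(x',q')$ with $q'\in Q$. She began the step more than $rL$ from the hub, and has not visited it since.

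Lift the walk of her shadow so that it ends at $P_i$. It has length at most $i$, so it begins either at a forward lift of depth at most $2L$ or at the root. The first alternative would make her 1-close. Thus her shadow has followed $P_0,\dots,P_i$ exactly, and she has been running along a track over $e$, for some transition $q\to q'$, starting from $(x,q)$.

Two tracks over $e$ meet only if they have the same first lane or the same last lane. To capture the robber she would need $q=\bot$ or $q'=\bot$, and hence $q\in\{\bot,\alpha\}$, which (ii) excludes. If she ends the step on $(x',q')$ with $q'\in Q\setminus\{\iota\}$, then $q\xrightarrow{a}q'$ is a transition of the original automaton. All other tokens move to $\iota$. So the tokens make a legal move.

\claim{3}{A cop who is $j$-close after the step, with $j\le r$, was $(j+1)$-close before it. For each cop, at most $2M$ of the arcs leave her $j$-close for some $j\le r$.}

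Such a cop ends more than $(r+1-j)L\ge L$ from the hub. She therefore avoids the hub during the step, and began more than $(r-j)L$ from it. The robber's track followed by a forward walk is non-backtracking. Hence her final shadow has a lift $y_L$ in $\mathcal T$ that is a proper descendant of $P_L$ and has depth at most $(2j+1)L$. Lift the walk of her shadow to $y_0,\dots,y_L$. For $i<L$, the distance from $y_L$ to $P_i$ exceeds $L-i$, so
\begin{equation}\label{eq:ahead}
\mbox{$y_i$ lies in the subtree rooted at $P_{i+1}$.}
\end{equation}
In particular, $y_0$ is a forward lift of depth at most $(2j+2)L$. This proves the first assertion.

For the second, by Claim 1 it suffices to show that different arcs yield different lifts $y_0$. Suppose that two arcs yield the same one, and that their tracks part after $i$ edges. The two plays agree through the cops' $i$th reply, so they also yield the same $y_i$. By~\eqref{eq:ahead}, this vertex lies in the subtrees of two different children of $P_i$, which is impossible.

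\medskip
Fix $j\le r$. By (i) and Claim 3, there are fewer than $2M\beta^j$ pairs consisting of an arc and a cop whom that arc leaves $j$-close. So fewer than $2M\beta$ arcs leave $\beta^{j-1}$ or more cops $j$-close. Since $d=2Mr\beta$, some arc preserves (i) for every $j$, and the robber selects it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a word of length $N$, which we may assume is large, let $\beta=N^t$ for a constant $t$. Apply Lemmas~\ref{lem:cks} and~\ref{lem:token} with $K=\beta^r-1$. The size of the automaton is bounded by a polynomial in $N$ whose degree does not depend on $t$, so we can choose $t$ such that $|\Sigma|,w\le\beta^{1/r}$. Then $G$ is constructed in polynomial time, and $D=O(\beta^{1+1/r})$ gives
$$\beta^{2r}\le n\le\beta^{2r+13}.$$
The diameter of $G$ is $O_r(\log n)$. If the word is in $\mathcal L$, then $c(G)\le5n^{1/r^2}$ by Lemma~\ref{lem:cops}. If it is not, then $c(G)\ge n^{r/(2r+13)}$ by Lemma~\ref{lem:robber}. Taking $r$ large in terms of $\eps$ completes the proof.
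\end{proof}

\section{Time lower bounds}\label{sec:time}

For Theorem~\ref{thm:time} we need no gap, but we need a much smaller graph. As in~\cite{GR95,Mam13,Kin15}, the cops store the memory, and the robber restarts the game if they misbehave. The saving comes from letting all of his escape routes share one affine plane.

\begin{theorem}\label{thm:exact}
Let $k\ge2$ and $g\ge1$. Given a program $\Pi$ with $m$ nodes and at most $(k-1)g$ bits, one can construct a graph $G$ such that $c(G)\le k$ if and only if $\Pi$ accepts. It has $n=O(k^2+m+kg2^g)$ vertices, $O(kn)$ edges, and diameter at most $6$, and it is constructed in time $n(k+\log n)^{O(1)}$.
\end{theorem}

\subsection{Construction}

Divide the memory into $k-1$ registers of $g$ bits. For register $i$, let $C_i$ be the hypercube on $\{0,1\}^g$ with every edge subdivided once. Its original vertices are {\em resting}, and a vertex that subdivides an edge in direction $j$ is {\em open at $j$}. A marker on $C_i$ will hold the value of the register.

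We first rewrite $\Pi$ so that every node belongs to A or B and {\em requires} each marker to lie in a specified set. Unless we say otherwise, this is the set of resting vertices, and a node with one successor belongs to B.
\begin{itemize}
\item A test of bit $j$ becomes a choice for A between two new nodes. These require the relevant marker to rest with bit $j$ equal to 0 and to 1, respectively, and lead on to the corresponding successors.
\item Writing $b$ to bit $j$ becomes two consecutive nodes. The first requires the marker to be open at $j$, and the second requires it to rest with bit $j$ equal to $b$.
\item Accepting nodes become nodes of B with no successor, and rejecting nodes become nodes of A with no successor.
\end{itemize}
We insert extra nodes so that no node is its own successor, and add {\em start nodes} whose only successor is the first node.

Play begins at a start node, where A places the markers on resting vertices. At each later node she moves each marker along at most one edge, and she loses if the requirements are not met. The owner of the node then selects a successor, and loses if there is none. Player B wins infinite plays. Resting vertices are pairwise nonadjacent, so markers move only during writes, and A wins this game if and only if $\Pi$ accepts.

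For each register $i$ we create two {\em pins}, and one {\em check} for each of the $3g+1$ subsets of $C_i$ that a node can require. The set $X(p)$ of {\em exits} of a node $p$ consists of all the pins and the $k-1$ checks for the requirements of $p$.

Choose a prime $\lambda\ge6k$ with $\lambda=O(k+\sqrt{m+kg})$, large enough for the placement that follows. A {\em column} of $\F_\lambda^2$ is a set of points with a common first coordinate. Call $3k$ of the columns {\em inner}, and give each of the colours $0,\dots,k-1$ to three of them. We use $\lambda$ start nodes, one associated with each column. Identify the nodes, pins, and checks with distinct points outside the inner columns, putting all the pins in one column. Call these points {\em outer}, and discard the points that are neither inner nor outer.

For a point $u=(u_1,u_2)$, let $O(u)$ be the set of inner points $(v_1,v_2)$ with $u_2+v_2=u_1v_1$. It has one point in each inner column. For distinct points $u$ and $v$, the sets $O(u)$ and $O(v)$ share at most one point, and they share none if $u$ and $v$ are in the same column. For inner points, $v\in O(u)$ if and only if $u\in O(v)$.

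The graph $G$ contains the points and the graphs $C_i$, with the following further edges and vertices.
\begin{enumerate}
\item Each point $u$ is joined to the points of $O(u)\setminus\{u\}$. Each start node is joined to the points of its associated column, other than itself.
\item Each node is joined to its successors and its exits. Each vertex of $C_i$ is joined to the two pins of register $i$, and to the checks of the sets that contain it.
\item A node $p$ of B has one {\em twin}, which {\em permits} all successors of $p$. A node $p$ of A has one twin for each successor, which permits only that successor. A twin of $p$ is joined to $p$ and to every point adjacent to $p$, except the exits of $p$ and the successors that it permits. Two twins are joined if their nodes are equal or adjacent.
\item For $0\le i<k$, a vertex $c_i$ is joined to all inner points of colour $i$. For $i\ge1$, it is also joined to all of $C_i$. The vertex $c_0$ is also joined to all twins, and to all outer points except the start nodes.
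\end{enumerate}
The cops are {\em at home} when they occupy $c_0,\dots,c_{k-1}$. In that position they defend every vertex except the start nodes. Every vertex is within distance 3 of $c_0$, and the bounds on size and construction time are immediate.

\subsection{Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $\Pi$ accepts. The cops begin at home, so the robber must begin on a start node. Whenever he arrives at a node $p$, cops $1,\dots,k-1$ move as the markers do in A's winning strategy. Cop 0 moves to a twin of $p$, chosen by that strategy if $p$ belongs to A. The markers defend $X(p)$. Cop 0 defends $p$ and all its other neighbours, except the permitted successors. The robber must therefore follow a play of the game. He eventually reaches an accepting node, where he has no safe move.

Suppose now that $\Pi$ does not accept. We give the robber a strategy in which he moves only to undefended points.

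\claim{1}{Let $u$ be a point. If $k$ cops defend $O(u)$, and none is on $u$ or on a twin of $u$, then they are at home.}

A cop on $c_i$ defends the three points of $O(u)$ of colour $i$. A cop on a point $v\ne u$, or on a twin of such a point, defends at most two points of $O(u)$. Indeed, she defends at most one in $O(v)$, and at most one more, which is either $v$ itself, if $v$ is inner, or a point in the associated column, if $v$ is a start node. A cop in some $C_i$ defends none. Since $|O(u)|=3k$, the claim follows.

\medskip
Let the robber be on a point $u$, with his turn to move. If some point of $O(u)$ is undefended, he goes there. If the cops are at home, he goes to the start node associated with the column of $u$, or stays there, and begins a new play of the game. By Claim 1, one of these two rules applies whenever $u$ is an inner point or an exit, since such points have no twins. We let the cops start at home and the robber on a start node. It remains to say what he does at a node when neither rule applies.

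\claim{2}{Suppose that the robber has arrived at an undefended node $p$, and that each cop $i\ge1$ is on $c_i$ or in $C_i$. After the cops move, either one of the two rules applies, or an exit of $p$ is undefended, or cop 0 is on a twin of $p$ and each cop $i\ge1$ is in the subset of $C_i$ required by $p$.}

If neither rule applies, then by Claim 1 some cop is on a twin of $p$. Only cop 0 can have reached it, and there she defends no exit of $p$. Each cop $i\ge1$ is now in $C_i$, on $c_i$, on a pin or check, or on an inner point. In $C_i$ she defends exactly two pins. In the other cases she defends at most one; for an inner point this holds because the pins lie in one column. So if all $2(k-1)$ pins are defended, each cop $i\ge1$ is in $C_i$. If the checks of $p$ are defended too, then its requirements are met.

\medskip
The hypothesis of Claim 2 holds at the beginning of each play, once we number the cops so that cop $i$ is on $c_i$. If an exit is undefended, the robber goes there. In the last case of the claim, the cops have made a legal move for A, and the permitted successors of $p$ are undefended. The robber moves to the one selected by A or by B's winning strategy, according to who owns $p$. Such a successor exists because B's strategy is winning, and the hypothesis of Claim 2 holds again. He is therefore never captured.
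\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(a)]
Apply Theorem~\ref{thm:exact} to the program of Lemma~\ref{lem:cks}, with $g=\lceil\frac12\log_2N\rceil$ and $k=O(N/\log N)$. Then $n=O(N^2/\log^2N)$, so $\sqrt n\log n=O(N)$. For small enough $\delta$, an algorithm running in time $O(2^{\delta\sqrt n\log n})$ would decide $\mathcal L$ in time $O(2^{\delta_0N})$.
\end{proof}

\subsection{A fixed number of cops}

To obtain the exponent $k$, we cannot afford the constant factor that Lemma~\ref{lem:cks} loses in the number of bits. Heath, Kolesnikov, and Ostrovsky~\cite{HKO23} and Heath~\cite{Hea23} showed that cyclic circuits simulate RAMs with polylogarithmic overhead. We follow Heath's plan of limiting the accesses to each address and then routing them through a network. We also need the name of a wire to be updated in place, so we give a full proof.

\begin{lemma}\label{lem:ram}
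There is a language $\mathcal U$ that no RAM with word length $O(N)$ decides in time $o(2^N)$, and for which the following holds. From a word of length $N$ one can construct, in polynomial time, a program with $N+O(\log N)$ bits that accepts if and only if the word is in $\mathcal U$.
\end{lemma}
\begin{proof}
Let $\mathcal U$ consist of the padded descriptions $x$ of a RAM and an integer $c\le|x|$ such that this RAM, with word length $c|x|$, rejects $x$ within $2^{|x|}$ steps. The lower bound follows by running a supposed algorithm on a long description of itself. Now fix $x$ of length $N$. Below, ``short'' means of size polynomial in $N$.

Keep the memory of the RAM in a binary trie whose nodes are short records, with null pointers for untouched parts. To simulate an access, read the records on one path from the root to a leaf, and write updated copies of them at the next unused addresses. Each record is then written once and read at most once. We obtain a machine with a short internal state, updated by a short circuit, that makes one access per step. For some $\ell=N+O(\log N)$, it stops within $2^\ell$ steps, its addresses have $\ell$ bits, and each address is accessed at most twice.

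Consider one access. For $0\le j\le\ell$, let $a_j$ consist of the first $j$ bits of its address, and let $t_j$ be the number of earlier accesses with the same prefix. Then $t_j<2^{\ell-j+1}$. Writing $t_j$ with $\ell-j+1$ bits, we obtain words $v_j=a_j0t_j$ of length $\ell+2$. We transform $v_j$ into $v_{j+1}$ one bit at a time. First we overwrite the separating 0 to obtain $a_{j+1}t_j$. Then we overwrite the last $\ell-j+1$ bits, from right to left, with $0t_{j+1}$. The {\em route} of the access goes from $v_0$ to $v_\ell$ in this way and then retraces itself to $v_0$. It has $O(\ell^2)$ {\em stages}. The position of the bit that may change depends only on the stage.

\claim{1}{Two different accesses never have the same word at the same stage.}

This is clear for the words $v_j$. Suppose that two accesses have the same word after $i$ bits of $t_j$ have been overwritten, where $i\ge0$. They have the same $a_{j+1}$, and their values of $t_j$ differ by less than $2^i$. Hence their values of $t_{j+1}$ also differ by less than $2^i$. These values agree modulo $2^i$, so they are equal, and the two accesses are the same.

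\medskip
Call a pair $(\sigma,v)$, consisting of a stage and a word, a {\em site}. Imagine a messenger who follows the routes of all the accesses in order, carrying the internal state and the current route as far as it is known. From the end of one route, at the word $v_0$, he goes to the start of the next, at $v_0+1$. By Claim 1 he visits each site at most once.

At the outward site of $v_j$ he leaves a {\em note}. For $j<\ell$, it records the numbers of accesses so far with prefixes $a_j0$ and $a_j1$. For $j=\ell$, it records the contents of the address. If $t_j>0$, the previous note for this prefix is at the site with the same stage and the word $v_j-1$. If $t_j=0$, we take the previous note to be all zeros. From it he learns $t_{j+1}$, or performs the access.

Thus each stage $\sigma$ has a short circuit $\Gamma_\sigma$, with gates of fan-in at most two, that takes the incoming message and the previous note, if any. It outputs the outgoing message, the new note, one flag for each possible next site, and a flag saying that the RAM has rejected in time.

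Our program argues about assertions of the form ``the site $(\sigma,v)$ is visited, and there the wire $\gamma$ of $\Gamma_\sigma$ has the value $b$''. The memory holds $v$, and the node holds $\sigma$, $\gamma$, and $b$. Player A begins by choosing a site and asserting that the rejection flag there is 1. An assertion about the messenger's first site is checked against precomputed values. At any other site, A names the preceding site, for which there are at most two candidates. Player B may challenge this by passing to the assertion that the flag at that site points to $(\sigma,v)$. If he does not, there are three cases.
\begin{itemize}
\item If $\gamma$ is the output of a gate, A gives values for its inputs that yield $b$, and B selects one of them as the next assertion. Constant gates are checked directly.
\item If $\gamma$ is a bit of the incoming message, play passes to the corresponding output at the named site.
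\item If $\gamma$ is a bit of the previous note, play passes to the corresponding output at $(\sigma,v-1)$. If $t_j=0$, the program instead accepts exactly when $b=0$.
\end{itemize}
Player A wins from every true assertion, by induction on the time of the visit and the depth of the wire. Conversely, if she can win from an assertion, she can do so in a bounded number of moves, and induction on this number shows that the assertion is true. Here B's right to challenge shows that the site is visited from the named predecessor, and Claim 1 shows that its incoming message is unique.

The only operations on $v$ are choosing bits, flipping a bit, decrementing, and testing a block for zero. Each takes $O(\ell)$ nodes and no extra memory. The program therefore has $\ell+2$ bits and polynomially many nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(b)]
Take the program of Lemma~\ref{lem:ram}, with $s=N+O(\log N)$ bits, and let $g=\lceil s/k\rceil$. Store $g$ of the bits in the node, by making $2^g$ copies of each node. At most $(k-1)g$ bits remain. Theorem~\ref{thm:exact} produces a graph with $n\le2^{N/k}N^{O(1)}$ vertices and $O_k(n)$ edges, in time $2^{N/k}N^{O(1)}$. An algorithm running in time $O(n^{k-\eps})$, where we may assume $\eps<1$, would then decide $\mathcal U$ in time $2^{(1-\eps/k)N}N^{O(1)}=o(2^N)$. This contradicts Lemma~\ref{lem:ram}.
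\end{proof}

\end{document}
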